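\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact time of convergence of the expansion of displacement and work distributions around a Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distributions of particle displacements and of work in a classical fluid can be expanded around a Gaussian. The time up to which this series converges has so far only been estimated from its first terms. We determine it exactly for a Lennard-Jones system that starts in equilibrium, at any density and temperature. The series converges when the variance exceeds one half of its free-particle value, and diverges exponentially when the variance is smaller. For the Van Hove self-correlation function we prove that the convergence is uniform in the number of particles, and that truncation at even order $n$ leaves an error $\mathcal O(t^{n+2})$. For potentials of finite range, the divergence also persists in the thermodynamic limit. An expansion around the free-particle Gaussian is shown to converge at all times.
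\end{abstract}

\section{Introduction}

On a sub-picosecond scale, the displacement of an atom in a liquid is nearly Gaussian. Since the work of Rahman and Nijboer~\cite{Rahman} it has been customary to describe the deviations by a series whose coefficients are built from the cumulants $\kappa_n(t)$ of the displacement. Such series are used for incoherent neutron scattering and for transport over nanometer distances.

The individual terms are well understood at short times. Extending results of Schofield and Sears~\cite{Sears}, Van Zon and Cohen~\cite{VZC} proved that $\kappa_n(t)=\mathcal O(t^{2n})$ for each $n\geq3$. Van Zon, Ashwin and Cohen~\cite{VZAC1} carried this over to the work done by an external field, and asked up to what time the series converges or is at least useful. From the leading coefficient of $\kappa_4$ in a simulated Lennard-Jones fluid they estimated about a picosecond. They later included $\kappa_6$~\cite{VZAC2}, and pointed out that the true convergence time involves the limit $n\to\infty$, which simulations cannot reach. To our knowledge, convergence has not been proved for such a fluid at any positive time.

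In this paper we find the convergence time exactly. It is known from Cram\'er's work~\cite{Cramer} (see also \cite{BM}) that a series of this type is governed by the far tail and the smoothness of the distribution. Our contribution is to determine both for the deterministic many-body dynamics, also in the thermodynamic limit. The resulting criterion involves no cumulant beyond the second.

Section~\ref{series} defines the series, and section~\ref{example} shows the mechanism in a solvable example. The theorems are stated in section~\ref{theorems}. They are proved for finite systems in section~\ref{finite} and for large systems in section~\ref{large}. Section~\ref{applications} applies them to neutron scattering and to work, section~\ref{timescale} gives an explicit time scale, and section~\ref{conclusions} contains the conclusions.

\section{Cumulants and the expansion around a Gaussian}
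\label{series}

Consider $N\geq2$ particles of unit mass in a periodic cube of side $L\geq2$, at density $\rho=N/L^3$. Their energy is $H=\frac12\sum_i|\bm v_i|^2+U$, with $U=\sum_{i<j}V_L(\bm r_{ij})$. Here $\bm r_{ij}=\bm r_i-\bm r_j$, and $V_L$ is the sum of a pair potential $V$ over periodic images. Distances between particles are measured on the torus, while displacements $\Delta x_i(t)=\int_0^tv_{ix}\,\dd s$ are not folded back. We set $k_B=1$.

From time zero on, particle $i$ also feels a constant force $Eq_i$ in the $x$ direction. The charges $q_i$ are real, with $\sum_iq_i^2=1$, and we write $Q=\sum_iq_i$. We study
\begin{equation}
 X(t)=\sum_iq_i\,\Delta x_i(t),
\end{equation}
whose cumulants are denoted by $\kappa_n(t)$. The work done by the field is $W=EX$. For $E=0$ and $q_i=\delta_{i1}$, the density of $X$ is the Van Hove self-correlation function $G_s(x,t)$.

Choose a width $\sigma>0$ and put $Y=(X-\kappa_1)/\sigma$. Let $\phi$ be the standard Gaussian density, and let $h_n$ be its orthonormal Hermite polynomials, defined by $e^{zy-z^2/2}=\sum_nh_n(y)z^n/\sqrt{n!}$. The expansion of the density of $Y$ around a Gaussian, or Gram--Charlier series, is
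\begin{equation}
 \phi(y)\sum_{n=0}^\infty a_nh_n(y),\qquad a_n=\av{h_n(Y)}.
 \label{GC}
\end{equation}
Its coefficients are generated by
\begin{equation}
 \mathcal G(z)=e^{-z^2/2}\av{e^{zY}}=\sum_{n=0}^\infty\frac{a_nz^n}{\sqrt{n!}}.
 \label{gen}
\end{equation}
The standard choice is $\sigma^2=\kappa_2$. Then $\log\mathcal G=\sum_{n\geq3}\kappa_n\kappa_2^{-n/2}z^n/n!$ near $z=0$, and equation~\eqref{GC} is term by term the series of references \cite{VZC,VZAC1,VZAC2}. We keep $\sigma$ free and define
\begin{equation}
 R=Tt^2/\sigma^2,
\end{equation}
where $Tt^2$ is the variance of $X$ for free particles at temperature $T$.

We shall use three classical facts~\cite{Hermite}. The first two are
\begin{equation}
 h_n'=\sqrt n\,h_{n-1},\qquad |h_n(y)|\leq e^{y^2/4}.
 \label{herm}
\end{equation}
The third is that, uniformly on bounded sets as $n\to\infty$,
\begin{equation}
 h_n(y)=\Big(\frac{2}{\pi n}\Big)^{1/4}e^{y^2/4}
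 \Big[\cos\Big(y\sqrt{n+\tfrac12}-\frac{n\pi}2\Big)+o(1)\Big].
 \label{asym}
\end{equation}
Suppose that $\mathcal G$ is entire and $\sum|a_n|<\infty$. By equation~\eqref{herm}, the series \eqref{GC} converges uniformly and in $L^1$. The Fourier transform of its sum is $e^{-k^2/2}\mathcal G(ik)=\av{e^{ikY}}$. Hence the sum is the density $p_Y$ of $Y$, and
\begin{equation}
 \Big|p_Y(y)-\phi(y)\sum_{k\leq n}a_kh_k(y)\Big|
 \leq\frac{e^{-y^2/4}}{\sqrt{2\pi}}\sum_{k>n}|a_k|.
 \label{error}
\end{equation}

\section{Onset of divergence: a harmonic example}
\label{example}

Take one particle in equilibrium that is free with probability $p>0$ and is otherwise bound in the potential $x^2/2$. Its displacement is a mixture of two Gaussians, with variances $Tt^2$ and $2T(1-\cos t)$. For $0<t<2\pi$, put $R_0=2T(1-\cos t)/\sigma^2$, so that $0<R_0<R$. By equation~\eqref{gen} the odd coefficients vanish, and
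\begin{equation}
 a_{2m}=\frac{\sqrt{(2m)!}}{2^mm!}\big[p(R-1)^m+(1-p)(R_0-1)^m\big].
\end{equation}
The prefactor behaves as $(\pi m)^{-1/4}$. The series therefore converges for $R<2$ and diverges for $R>2$, however small $p$ is.

With $\sigma^2=\kappa_2$ and $p\to0$, divergence sets in at $t=2.783\ldots$, although every cumulant beyond the second tends to zero. The size of the first few correction terms thus need not reveal the convergence time, which is set by rare free flights. We will see that a Lennard-Jones system always has enough such flights, even when it is dense and cold.

\section{Theorems on the convergence of the expansion}
\label{theorems}

From now on we assume that
\begin{enumerate}
\item the pair potential is even and smooth away from the origin, with
$|\nabla^kV(\bm r)|\leq C_k(|\bm r|^{-12-k}+|\bm r|^{-6-k})$ for all $k\geq0$,
\item it has a repulsive core, $V(\bm r)\geq c|\bm r|^{-12}-C$ with $c>0$, and
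\item the initial state is the canonical distribution $P\propto e^{-H/T}$.
\end{enumerate}
The Lennard-Jones potential and its smooth truncations satisfy conditions 1 and 2. The potential $V_L$ obeys the same bounds on the torus, uniformly in $L$. Since $H$ grows at most quadratically in time, the motion exists for all times. The values of $\rho$ and $T$ are arbitrary.

\begin{theorem}[Threshold]
\label{thm1}
For all $N$, $E$, $q_i$, $t>0$ and $\sigma>0$,
\begin{equation}
 R-1\leq\limsup_{n\to\infty}|a_n|^{2/n}\leq\max\Big(R-1,\;1-\frac{RQ^2}{N}\Big).
 \label{rate}
\end{equation}
\begin{enumerate}
\item[(a)] If $R<2$ and $Q\neq0$, the series \eqref{GC} converges to the density of $Y$ absolutely, uniformly and at a geometric rate. If $R<2$ and $Q=0$, the termwise integrated series converges to the distribution function of $Y$ at its points of continuity.
\item[(b)] If $R>2$, then $\limsup|a_nh_n(y)|^{2/n}=R-1>1$ for almost every $y$. Both the series and the integrated series diverge almost everywhere.
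\end{enumerate}
\end{theorem}

For the standard choice of $\sigma$ this says that
\begin{equation}
 \text{the series converges if }\kappa_2(t)>\tfrac12Tt^2
 \text{ and diverges if }\kappa_2(t)<\tfrac12Tt^2.
 \label{criterion}
\end{equation}

For $G_s$ one has $Q=1$, and the rate of convergence in equation~\eqref{rate} deteriorates as $N\to\infty$. The next two theorems show that neither half of the criterion is a finite-size effect. In both, $E=0$, $X=\Delta x_1$, and $V$, $\rho$ and $T$ are fixed.

\begin{theorem}[Uniform convergence]
\label{thm2}
The following bounds hold with constants independent of $N$.
\begin{enumerate}
\item[(a)] For all $t_*<\infty$, $\epsilon>0$ and $K>0$ there is a $C$ such that $|a_n|\leq Cn^{-K}$ whenever $n\geq1$, $0<t\leq t_*$ and $\epsilon\leq R\leq2-\epsilon$.
\item[(b)] Let $\sigma^2=\kappa_2$. There is a $t_0>0$ such that $\sum_{k>n}|a_k|\leq C_nt^{n+2}$ for all even $n\geq2$ and $0<t\leq t_0$.
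\end{enumerate}
\end{theorem}

By lemma~\ref{upper} below, the distributions of $\Delta x_1(t)$ are tight as $N\to\infty$, and all moments converge along any weakly convergent subsequence. We call each limit point a thermodynamic limit.

\begin{theorem}[Thermodynamic limit]
\label{thm3}
Every thermodynamic limit has a density, and for $R<2$ its series converges uniformly to this density, faster than any power of $1/n$. If $V$ has finite range and $R>2$, the conclusions of theorem~\ref{thm1}(b) hold for it.
\end{theorem}

\section{Proof for finite systems}
\label{finite}

\subsection{Ballistic tails}

Write $S(\nu|\mu)$ for the relative entropy of $\nu$ with respect to $\mu$, and recall that
\begin{equation}
 \av f_\nu\leq S(\nu|\mu)+\log\av{e^f}_\mu.
 \label{entropy}
\end{equation}
Suppose that under $\mu$ the velocities are Maxwellian and independent of the positions. Let the $\bm g_j$ be bounded functions of the positions. For $f=\lambda\sum_j\bm g_j\cdot\bm v_j-\frac12\lambda^2T\sum_j|\bm g_j|^2$ we have $\av{e^f}_\mu=1$, and optimizing over $\lambda$ gives
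\begin{equation}
 \Av{\sum_j\bm g_j\cdot\bm v_j}_\nu^2\leq2T\,S(\nu|\mu)\,\Av{\sum_j|\bm g_j|^2}_\nu.
 \label{current}
\end{equation}

\begin{lemma}
\label{upper}
For all real $\lambda$, $\;\log\av{e^{\lambda X}}\leq\frac12Tt^2\lambda^2+\frac12|\lambda E|t^2$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be a compact set of phase points with distinct positions. Let $\nu\propto\ind_{\mathcal K}e^{\lambda X(t)}P$ be a probability distribution, $\nu_s$ its evolution, and $S(s)=S(\nu_s|P)$. Liouville's theorem gives the usual relation between work and relative entropy~\cite{VJ}, namely $S(s)=S(0)+E\av{X(s)}_\nu/T$. By equation~\eqref{current},
\[
 \Big|\frac{\dd}{\dd s}\av{X(s)}_\nu\Big|\leq\sqrt{2TS(s)}.
\]
Hence $T|\dot S|\leq|E|\sqrt{2TS}$, and so $\sqrt{2TS(s)}\leq\sqrt{2TS(0)}+|E|s$. It follows that
\[
 \log\av{\ind_{\mathcal K}e^{\lambda X}}=\lambda\av{X(t)}_\nu-S(0)
 \leq|\lambda|t\sqrt{2TS(0)}-S(0)+\tfrac12|\lambda E|t^2.
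\]
Maximize over $S(0)$ and let $\mathcal K$ exhaust phase space.
\end{proof}

\begin{lemma}
\label{lower}
For fixed $N$, $\;\lambda^{-2}\log\av{e^{\lambda X}}\to\frac12Tt^2$ as $\lambda\to+\infty$.
\end{lemma}

\begin{proof}
We use the method of averaging. Let $\bm e=(q_1\hat{\bm x},\ldots,q_N\hat{\bm x})$, a unit vector in $\mathbb R^{3N}$. For large $u$, write the configuration at time $s$ as $us\bm e+\bm w(s)$. Then
\begin{equation}
 \ddot{\bm w}=-\nabla U(\bm w+us\bm e)+E\bm e,\qquad
 X=ut+\bm e\cdot[\bm w(t)-\bm w(0)].
 \label{fast}
\end{equation}
Define $\bar U$ by averaging each pair term with $q_i\neq q_j$ over one period in the $x$ direction, leaving the other terms unchanged. Let $\mathcal D$ be the open set in which pairs of the first kind have distinct transverse positions and the other pairs have distinct positions. On $\mathcal D$, the function $\bar U$ is smooth and bounded below, and by condition 2 it tends to $+\infty$ at the boundary. Solutions of $\ddot{\bar{\bm w}}=-\nabla\bar U(\bar{\bm w})+E\bm e$ therefore remain in $\mathcal D$.

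Fix a closed ball $\mathcal B\subset\mathcal D\times\mathbb R^{3N}$ of initial data. The averaged trajectories starting in $\mathcal B$, up to time $t$, have a compact neighborhood $\mathcal K\subset\mathcal D$. For $\bm w\in\mathcal K$, the force in equation~\eqref{fast} and its $\bm w$-derivative are bounded uniformly in $us$. The function
\[
 \bm g(\bm w,\theta)=\int_0^\theta[\nabla U(\bm w+\theta'\bm e)-\nabla\bar U(\bm w)]\,\dd\theta'
\]
and its $\bm w$-derivative are also bounded there, since $\bm g$ is a finite sum of functions periodic in $\theta$. Thus
\[
 \int_0^s[\nabla U(\bar{\bm w}+us'\bm e)-\nabla\bar U(\bar{\bm w})]\,\dd s'
 =\frac1u\Big[\bm g(\bar{\bm w}(s),us)-\int_0^s\partial_{\bm w}\bm g\,\dot{\bar{\bm w}}\,\dd s'\Big]
 =\mathcal O(1/u).
\]
For equal initial data, Gronwall's inequality now gives $|\bm w-\bar{\bm w}|\leq C/u$ as long as $\bm w$ is within a fixed small distance of $\bar{\bm w}$. For large $u$ this bound therefore holds up to time $t$.

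So $X\geq ut-C$ whenever $(\bm w(0),\dot{\bm w}(0))\in\mathcal B$. This event has probability at least $\exp(-u^2/2T-Cu)$. Take $u=\lambda Tt$ and combine with lemma~\ref{upper}.
\end{proof}

\subsection{Proof of theorem \ref{thm1}}

By lemma~\ref{upper}, $\mathcal G$ is entire. For a nonzero entire function $\sum_nc_nz^n$ with maximum modulus $M(r)$, one has $\limsup r^{-2}\log M(r)=(2e)^{-1}\limsup n|c_n|^{2/n}$~\cite{Boas}. With Stirling's formula this gives
\begin{equation}
 \limsup_{n\to\infty}|a_n|^{2/n}=\limsup_{r\to\infty}\frac2{r^2}\log\max_{|z|=r}|\mathcal G(z)|.
 \label{type}
\end{equation}
Taking $z$ real and using lemma~\ref{lower} proves the lower bound in equation~\eqref{rate}.

For the upper bound, let $\bar v$ be the initial center-of-mass velocity along $x$. It is Gaussian with variance $T/N$. By Galilean invariance $X=X'+Q\bar vt$, where $X'$ is independent of $\bar v$. Together with lemma~\ref{upper}, this yields
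\[
 |\mathcal G(\lambda+ik)|\leq\mathcal G(\lambda)\,e^{(1-RQ^2/N)k^2/2}
 \leq\exp\Big[\frac{R-1}2\lambda^2+\frac{1-RQ^2/N}2k^2+C|\lambda|\Big],
\]
and equation~\eqref{rate} follows.

If $R<2$ and $Q\neq0$, the $a_n$ decay geometrically and equation~\eqref{error} applies. For $Q=0$ we use Cram\'er's theorem~\cite{Cramer}: if $\av{e^{Y^2/4}}<\infty$, the integrated series converges to the distribution function at its points of continuity. Lemma~\ref{upper} gives $P(|Y|>y)\leq2\exp(-y^2/2R+Cy)$ for large $y$, so this condition holds for $R<2$.

Now let $R>2$. Equations \eqref{herm} and \eqref{rate} give $\limsup|a_nh_n(y)|^{2/n}\leq R-1$. Suppose that the inequality is strict on a set of positive measure. Then $|a_nh_n(y)|^2\leq C\ell^n$ for all $n$ on some bounded set $\mathcal A$ of positive measure, with $\ell<R-1$. By equation~\eqref{asym} and the Riemann--Lebesgue lemma, $\int_{\mathcal A}h_n^2\,\dd y\geq cn^{-1/2}$ for large $n$. Hence $\limsup|a_n|^{2/n}\leq\ell$, contradicting equation~\eqref{rate}. The same argument applies to the integrated series, whose terms are $-a_n\phi\,h_{n-1}/\sqrt n$. \qed

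\section{Proofs for large systems}
\label{large}

In this section $E=0$, and no constant depends on $N$.

\subsection{Static estimates}

We first need bounds of the kind given by Ruelle's superstability estimates~\cite{Ruelle}. We derive them directly, using an insertion argument in the spirit of Dobrushin and Minlos~\cite{DM}. They are needed in two cases.
\begin{enumerate}
\item[I.] The distribution is $P$. We put $\Phi=0$, $\omega=1$ and $\psi(d)=(1+d)^{-4}$.
\item[II.] The potential vanishes beyond $r_c\geq1$, and there are $N-1$ particles with distribution proportional to $\exp[-H/T-\sum_j\Phi(\bm r_j)]$. Here $\Phi\geq0$ is supported in a set $\mathcal T$ of volume at most $L^3/4$. We put $\omega(\bm r)=e^{-\mathrm{dist}(\bm r,\mathcal T)}$ and $\psi(d)=\ind_{d\leq r_c}$.
\end{enumerate}
For a random family $f=(f_i)$ let $\|f\|_p^p=(\rho\int\omega)^{-1}\av{\sum_i\omega(\bm r_i)|f_i|^p}$. Define
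\[
 U_i=\sum_{j\neq i}V_L(\bm r_{ij}),\qquad
 A_i=\sum_{j\neq i}|\bm r_{ij}|^{-12}\ind_{|\bm r_{ij}|\leq1},\qquad
 B_i=\sum_j\psi(|\bm r_{ij}|).
\]
The last sum includes $j=i$, so $B_i\geq1$. Conditions 1 and 2 give
\begin{equation}
 U_i\geq cA_i-CB_i.
 \label{stable}
\end{equation}

\begin{lemma}
\label{static}
Given the other positions, the density of $\bm r_i$ is at most $CL^{-3}e^{-\Phi(\bm r_i)-U_i/T}$. Moreover, $\|A\|_p+\|B\|_p\leq Cp$ for all $p\geq1$. The constants do not depend on $\Phi$ or $\mathcal T$.
\end{lemma}

\begin{proof}
Choose $d_0$ with $\frac43\pi d_0^3\rho=\frac14$. The points at which $\Phi=0$ and which are farther than $d_0$ from all other particles fill a volume of at least $L^3/2$. The mean of $U_i$ over these points is at most $2\rho\int_{|\bm r|>d_0}|V|$. By Jensen's inequality, $\int e^{-\Phi-U_i/T}\dd\bm r_i\geq cL^3$, which proves the first claim. For the positive part of $U_i$ it implies
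\[
 \|U^+\|_p^p\leq C\sup_{x\geq0}x^pe^{-x/T}\leq(Cp)^p.
\]

Next divide the torus into cubes $\alpha$ of side $a\leq\frac12$, containing $n_\alpha$ particles. Let $\omega_\alpha$ and $\psi_{\alpha\beta}$ be the suprema of $\omega$ over a cube and of $\psi$ over a pair of cubes. Then $\sum_\beta\psi_{\alpha\beta}\leq Ca^{-3}$, and $\omega_\alpha\leq C\omega_\beta$ if $\psi_{\alpha\beta}>0$. Using H\"older's inequality and then $n_\alpha n_\beta^p\leq n_\alpha^{p+1}+n_\beta^{p+1}$, we find
\[
 \sum_i\omega(\bm r_i)B_i^p
 \leq(Ca^{-3})^{p-1}\sum_{\alpha,\beta}\omega_\alpha\psi_{\alpha\beta}n_\alpha n_\beta^p
 \leq(C'a^{-3})^p\sum_\alpha\omega_\alpha n_\alpha^{p+1}.
\]
Cubes with $n_\alpha\leq1$ contribute at most $Ca^{-3}\int\omega$ to the last sum. In any other cube, $n_\alpha\leq2(\sqrt3a)^{12}A_i$ for each of its particles. Therefore
\[
 \|B\|_p\leq Ca^{-6}+Ca^9\|A\|_p,
\]
with $C$ independent of $a$ and $p$. Equation~\eqref{stable} gives $c\|A\|_p\leq\|U^+\|_p+C\|B\|_p$. For each $N$ the norm $\|A\|_p$ is finite, by condition 2. Choosing $a\in[a_0/2,a_0]$, with $a_0$ a small constant, proves the second claim.
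\end{proof}

\subsection{Dependence on the initial velocities}

In this subsection we are in case I, where $\|f\|_p^p=\av{N^{-1}\sum_i|f_i|^p}$. We call a family, or a single random variable, \emph{tame} if all its $p$-norms with $p<\infty$ are bounded uniformly in $N$ and in $t\leq t_*$. Sums and products of tame families are tame. All families below are exchangeable, so that $\av{|f_1|^p}=\|f\|_p^p$.

Let $M$ be a random symmetric matrix with nonnegative entries, and let $\|M\|_q$ denote the norm of its row sums $M_i$. Then
\begin{equation}
 \|Mf\|_p\leq\|M\|_q\|f\|_r,\qquad 1/p=1/q+1/r.
 \label{schur}
\end{equation}
To see this, let primes denote conjugate exponents, and put $s=p'/q'$, so that $s'=r/q'$. For $f,g\geq0$, H\"older's inequality with weights $M_{ij}$ gives
\[
 \Av{\frac1N\sum_{i,j}g_iM_{ij}f_j}
 \leq\Av{\frac1N\sum_iM_ig_i^s}^{1/s}\Av{\frac1N\sum_jM_jf_j^{s'}}^{1/s'}
 \leq\|M\|_q\|g\|_{p'}\|f\|_r.
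\]
Equation~\eqref{schur} follows by duality. In particular, $Mf$ is tame if $f$ and the row sums of $M$ are.

Let $Z=\Delta x_1(t)/t$, let $D$ be the gradient with respect to all initial velocities, and let $|D^kZ|$ be the Hilbert--Schmidt norm.

\begin{lemma}
\label{flow}
The variables $|D^kZ|$ and $\partial_t^kZ$, for all $k\geq0$, and $|DZ|^{-1}$ are tame.
\end{lemma}

The use of stationarity to bound the spreading of a perturbation goes back to Marchioro and coworkers~\cite{Marchioro}. The main point here is the lower bound on $|DZ|$.

\begin{proof}
\emph{Step 1: the linearized motion.} Put $M_{ij}=\sup_{s\leq t_*}|\nabla^2V_L(\bm r_{ij}(s))|$ for $i\neq j$, and $M_{ii}=\sum_{j\neq i}M_{ij}$. Define the symmetric matrix
\[
 \Gamma=\sum_{l\geq0}\frac{t_*^{2l}}{(2l+1)!}M^l.
\]
For continuous $\xi_i\geq0$ and $s\leq t_*$, iteration shows that
\begin{equation}
 \xi_i(s)\leq sb_i+\int_0^s(s-s')(M\xi(s'))_i\,\dd s'
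 \quad\text{implies}\quad \xi_i(s)\leq s(\Gamma b)_i.
 \label{volterra}
\end{equation}
Applied to the linearized equations of motion, this gives $|\partial\bm r_i(s)/\partial\bm v_j|\leq s\Gamma_{ij}$.

Let $\gamma=11/14$. We claim that $g_i=\sum_j\Gamma_{ij}^\gamma$ is tame. For $i\neq j$, condition 1 gives $M_{ij}^\gamma\leq C\sup_s\chi(|\bm r_{ij}(s)|)$, with $\chi(d)=d^{-11}+d^{-4}$. Both $\chi$ and $|\chi'|$ are at most $C(d^{-12}+d^{-4})$. Put $w_{ij}=|\bm r_{ij}|^{-12}+|\bm r_{ij}|^{-4}$, whose row sums are at most $C(A_i+B_i)$. The row sums of $\tilde M_{ij}=M_{ij}^\gamma$ then satisfy
\[
 \tilde M_i\leq C\sum_{j\neq i}w_{ij}(0)
 +C\int_0^{t_*}\sum_{j\neq i}w_{ij}(s)\big(|\bm v_i(s)|+|\bm v_j(s)|\big)\dd s.
\]
Stationarity, lemma~\ref{static}, equation~\eqref{schur} and the bound $\|\bm v\|_q\leq C\sqrt q$ yield $\|\tilde M\|_q\leq Cq^{3/2}$. Since $x\mapsto x^\gamma$ is subadditive, repeated use of equation~\eqref{schur} gives
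\[
 \|g\|_p\leq1+\sum_{l\geq1}\Big[\frac{t_*^{2l}}{(2l+1)!}\Big]^\gamma\|\tilde M\|_{lp}^l
 \leq1+\sum_{l\geq1}C_p^l\,l^{(3/2-11/7)l}<\infty.
\]
This proves the claim. The row sums of $\Gamma$ are at most $g_i^{1/\gamma}$, so they are tame as well.

\emph{Step 2: the lower bound.} Adding the same amount to all $v_{jx}$ adds that amount to $Z$. Hence $\sum_j\partial Z/\partial v_{jx}=1$. Each term is bounded in absolute value both by $\Gamma_{1j}$ and by $|DZ|$, so
\[
 1\leq|DZ|^{1-\gamma}\sum_j\Gamma_{1j}^\gamma.
\]
Thus $|DZ|^{-1}\leq g_1^{14/3}$ is tame.

\emph{Step 3: higher derivatives.} Let $\zeta_i^{(k)}=\sup_{0<s\leq t_*}|D^k\bm r_i(s)|/s$. This is tame for $k=1$ by step 1. For $k\geq2$, $D^k\bm r_i$ solves the linearized equations with zero initial data and a source. By the chain rule, the norm of the source is at most
\begin{equation}
 C_k\sum_{j\neq i}\big(|\bm r_{ij}|^{-13-k}+|\bm r_{ij}|^{-4}\big)(f_i+f_j),
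 \label{source}
\end{equation}
with $f_i=(1+\sum_{1\leq l<k}\zeta_i^{(l)})^k$. The kernel has row sums at most $C(A_i^{(13+k)/12}+B_i)$. By induction, stationarity and equation~\eqref{schur}, the integral $b_i$ of expression \eqref{source} over $[0,t_*]$ is tame. Equation~\eqref{volterra} gives $\zeta^{(k)}\leq\Gamma b$, which is tame, and $|D^kZ|\leq\zeta_1^{(k)}$.

Similarly, the $(k+2)$th time derivative of $\bm r_i$ is bounded by expression \eqref{source} with $f_i=(1+\sum_{1\leq l\leq k}|\partial_s^l\bm r_i|)^k$. So all time derivatives are tame, by induction. Since $Z=\int_0^1v_{1x}(ts)\,\dd s$, the same is true of $Z$ and $\partial_t^kZ$, including at $t=0$.
\end{proof}

\subsection{Proof of theorem \ref{thm2}}

(a) We integrate by parts in the initial velocities, as in Malliavin calculus. For a vector field $\bm u$ on $\mathbb R^{3N}$, let $\delta\bm u=\bm v\cdot\bm u/T-D\cdot\bm u$. Put $\mathcal H_0=1$ and $\mathcal H_{m+1}=\delta(\mathcal H_m\,DZ/|DZ|^2)$. Then, for every polynomial $f$,
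\begin{equation}
 \av{f^{(m)}(Z)}=\av{f(Z)\,\mathcal H_m}.
 \label{parts}
\end{equation}
Meyer's inequalities~\cite{Nualart} state that, for Gaussian averages and $1<p<\infty$,
\[
 \av{|D^k\delta\bm u|^p}\leq C_{k,p}\sum_{l\leq k+1}\av{|D^l\bm u|^p},
\]
with constants independent of the dimension. Apply them at fixed initial positions, and then average over the positions. By lemma~\ref{flow} and induction, each $\mathcal H_m$ is tame, as are its derivatives.

Here $\kappa_1=0$ and $Y=Z\sqrt{R/T}$. Lemma~\ref{upper} reads $\av{e^{\lambda Y}}\leq e^{R\lambda^2/2}$, and averaging over a Gaussian $\lambda$ gives
\begin{equation}
 \av{e^{pY^2/4}}\leq(1-pR/2)^{-1/2}\qquad\text{if }pR<2.
 \label{square}
\end{equation}
Choose $p>1$ with $p(2-\epsilon)<2$. Equation~\eqref{herm} gives $h_n=\sqrt{n!/(n+m)!}\;h_{n+m}^{(m)}$. Equations \eqref{herm}, \eqref{parts} and \eqref{square} and H\"older's inequality then yield
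\[
 |a_n|\leq C_mn^{-m/2}\av{e^{Y^2/4}|\mathcal H_m|}\leq C_m'n^{-m/2}.
\]
Since $m$ is arbitrary, this proves (a).

(b) The function $\kappa_2/t^2=\av{Z^2}$ equals $T$ at $t=0$ and never exceeds $T$. By lemma~\ref{flow} its derivatives are bounded uniformly in $N$. Hence $1\leq R\leq3/2$ on an interval $[0,t_0]$ independent of $N$, and there all time derivatives of $Y=Z/\av{Z^2}^{1/2}$ are tame. Equations \eqref{herm} and \eqref{square} give $|\partial_t^{2j}a_k|\leq C_jk^j$, while (a) gives $|a_k|\leq C_jk^{-j-4}$. The Landau--Kolmogorov inequality on $[0,t_0]$,
\[
 \sup|f^{(j)}|\leq C_j\big(\sup|f|+\sup|f|^{1/2}\sup|f^{(2j)}|^{1/2}\big),
\]
then shows that $|\partial_t^ja_k|\leq C_jk^{-2}$ for all $k\geq1$.

We now use the theorem of Van Zon and Cohen~\cite{VZC}. For smooth velocity-independent forces, and Gaussian initial velocities independent of the positions, it states that the Taylor coefficients of $\kappa_m(t)$ of order below $2m$ vanish when $m\geq3$. Lemma~\ref{flow} justifies expanding under the average in spite of the singular core. By equation~\eqref{gen}, $a_k=\mathcal O(t^k)$ for each fixed $k$ and $N$. The odd $a_k$ vanish by inversion symmetry. So, for even $n$ and all $k>n$, the derivatives of $a_k$ of order below $n+2$ vanish at $t=0$. Taylor's theorem gives $|a_k|\leq C_nt^{n+2}k^{-2}$, and we sum over $k$. \qed

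\subsection{Free flights and proof of theorem \ref{thm3}}

The flights in lemma~\ref{lower} wind around the torus many times, so that lemma says nothing when $L\to\infty$ first. It is replaced by the following estimate.

\begin{lemma}
\label{tube}
Let $V$ vanish beyond $r_c$, and fix $t$. For all large $u$ and all $N\geq N(u)$,
\[
 P(\Delta x_1(t)\geq ut)\geq\exp(-u^2/2T-Cu^{1.95}).
\]
\end{lemma}

The idea is to empty a wide tube ahead of the particle, and to show by a relative entropy estimate, as in Yau's method~\cite{Yau}, that it stays almost empty.

\begin{proof}
\emph{Step 1: removing the tagged particle.} Let $P'$ be the canonical distribution of particles $2,\ldots,N$, and let them move without particle 1. Call the path $\bm r_*+\bm vs$ \emph{clear} if $|\bm r_j(s)-\bm r_*-\bm vs|>r_c$ for all $j\geq2$ and $s\leq t$. If particle 1 starts on a clear path, it moves freely in the full dynamics.

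Relative to the product of $P'$ with a uniform $\bm r_1$ and a Maxwellian $\bm v_1$, the distribution $P$ has density $\av{e^{U_1/T}}e^{-U_1/T}$. On clear paths $U_1=0$. Also $\av{e^{U_1/T}}\geq c$, by Jensen's inequality, equation~\eqref{stable} and lemma~\ref{static}. We integrate over $\bm v$ in the unit ball around $(u+1)\hat{\bm x}$. It then suffices to prove that
\begin{equation}
 P'(\text{clear})\geq\exp(-Cu^{1.95})
 \label{clear}
\end{equation}
for each such $\bm v$. By translation invariance, it is enough to do so for one $\bm r_*$.

\emph{Step 2: the tube.} Put $b=u^{0.45}$ and $\eta=u^{0.05}$. Let $\mathcal T_k$ be the set of points within distance $kb$ of the segment $\{\bm vs:0\leq s\leq t\}$. Choose a smooth $\Phi$ with $0\leq\Phi\leq\eta$ and $|\nabla\Phi|\leq2\eta/b$, equal to $\eta$ on $\mathcal T_3$ and supported in $\mathcal T=\mathcal T_4$. For large $N$, the distribution $\mu\propto e^{-\sum_j\Phi(\bm r_j)}P'$ falls under case II, with $|\mathcal T|\leq\int\omega\leq Cb^2u=Cu^{1.9}$. Jensen's inequality bounds its normalization and gives
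\begin{equation}
 \mu\leq e^{\rho\eta|\mathcal T|}P'\leq e^{Cu^{1.95}}P'.
 \label{cost}
\end{equation}

Split the particles in $\mathcal T_3$ according to whether $U_j\geq-\eta T/2$. For those that satisfy this, use the first claim of lemma~\ref{static}. The others have $B_j\geq c\eta$, and for them use the second claim with $p=40$. The mean initial number in $\mathcal T_3$ is then at most
\begin{equation}
 Cu^{1.9}\big(e^{-\eta/2}+\eta^{-40}\big)\leq1.
 \label{initial}
\end{equation}

\emph{Step 3: entropy production.} Let $\mu_s$ be the evolution of $\mu$. Put $S(s)=S(\mu_s|\mu)$ and $m(s)=\av{\sum_j\omega(\bm r_j)}_{\mu_s}$. Conservation of energy and of phase-space volume gives
\[
 S(s)=\Av{\sum_j\Phi(\bm r_j)}_{\mu_s}-\Av{\sum_j\Phi(\bm r_j)}_\mu.
\]
We have $|\nabla\Phi|^2\leq4(\eta/b)^2\omega$ and, almost everywhere, $|\nabla\omega|^2\leq\omega$. So equation~\eqref{current} implies
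\[
 |\dot S|\leq C(\eta/b)\sqrt{Sm},\qquad|\dot m|\leq C\sqrt{Sm}.
\]
Since $\eta\leq b$, the quantity $J=m+(b/\eta)^2S$ obeys $\dot J\leq CJ$. Moreover $J(0)=m(0)\leq Cu^{1.9}$, by lemma~\ref{static} and $B_j\geq1$. For $s\leq t$ we conclude that
\begin{equation}
 m(s)\leq Cu^{1.9},\qquad S(s)\leq Cu^{1.1}.
\end{equation}

\emph{Step 4: particles entering the tube.} Let $\mathcal F$ be the sum of $|\bm v_j|^2$ over the particles in $\mathcal T$ with speed at least $b/2t$. Let $\varepsilon$ be the logarithm of the Maxwellian average of $\exp(|\bm v_j|^2\ind_{|\bm v_j|\geq b/2t}/4T)$, so that $\varepsilon\leq Ce^{-cb^2}$. The function $f=\mathcal F/4T-\varepsilon\sum_j\ind_{\mathcal T}(\bm r_j)$ has $\av{e^f}_\mu=1$. Equation~\eqref{entropy} therefore gives
\[
 \av{\mathcal F}_{\mu_s}\leq4T(S+\varepsilon m)\leq Cu^{1.1}.
\]
A particle that starts outside $\mathcal T_3$ and reaches $\mathcal T_2$ by time $t$ travels at least a distance $b$ inside $\mathcal T$. At most $b/2$ of this is covered at speeds below $b/2t$. The particle thus contributes at least $b^2/4t$ to $\int_0^t\mathcal F\,\dd s$. With equation~\eqref{initial}, the number $I$ of particles that visit $\mathcal T_2$ during $[0,t]$ satisfies
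\[
 \av I_\mu\leq1+Cu^{1.1}/b^2\leq Cu^{0.2}.
\]

\emph{Step 5: avoiding them.} Choose $\bm r_*$ uniformly in the ball of radius $b$ around the origin. If the path is not clear, some particle either starts within $r_c+1$ of $\bm r_*$, or travels a relative distance of at least 1 while within $r_c+1$ of $\bm r_*+\bm vs$. At those moments it lies in $\mathcal T_2$. For given $j$ and $s$, the fraction of points $\bm r_*$ for which particle $j$ is that close is at most $Cb^{-3}$. Hence the $\mu$-probability that the path is not clear, averaged over $\bm r_*$, is at most
\[
 \frac C{b^3}\Av{I+\int_0^t\sum_j\ind_{\mathcal T_2}(\bm r_j)\big(|\bm v|+|\bm v_j|\big)\dd s}_\mu
 \leq\frac C{b^3}\Big(u\av I_\mu+\sup_{s\leq t}\av{\mathcal F}_{\mu_s}\Big)\leq Cu^{-0.15}.
\]
For large $u$, some $\bm r_*$ therefore has $\mu(\text{clear})\geq\frac12$. Equation~\eqref{cost} now gives equation~\eqref{clear}.
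\end{proof}

\begin{proof}[Proof of theorem \ref{thm3}]
Since moments converge, the bounds of theorem~\ref{thm2}(a) pass to the limit, as does lemma~\ref{upper}. The first statement follows from equation~\eqref{error}. The bound of lemma~\ref{tube} also passes to the limit, because $[ut,\infty)$ is closed. Taking $u=\lambda Tt$ shows that the conclusion of lemma~\ref{lower} holds for the limit distribution. Now use equation~\eqref{type} and the bound $|\mathcal G(\lambda+ik)|\leq\mathcal G(\lambda)e^{k^2/2}$. For $R>2$ they give $\limsup|a_n|^{2/n}=R-1$. The proof of theorem~\ref{thm1}(b) then applies unchanged.
\end{proof}

\section{Applications}
\label{applications}

In this section we restore $k_B$ and the particle mass $m$.

\subsection{The Van Hove self-correlation function}

Whether the standard series for $G_s$ converges can be read off from the mean square displacement, by comparing $\av{\Delta x^2}$ with $k_BTt^2/2m$. At short times, theorem~\ref{thm2}(b) and equation~\eqref{error} turn the term-by-term estimates of reference~\cite{VZC} into a bound on the whole remainder. For example, with $y=x/\sqrt{\kappa_2}$,
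\begin{equation}
 \Big|\sqrt{\kappa_2}\,G_s(x,t)-\phi(y)\Big[1+\frac{\kappa_4}{24\kappa_2^2}(y^4-6y^2+3)\Big]\Big|
 \leq Ct^6e^{-y^2/4}
\end{equation}
for all $x$, all $t\leq t_0$ and all $N$.

The divergence at later times can be avoided. The choice $\sigma^2=k_BTt^2/m$ gives $R=1$. The expansion around the ideal-gas Gaussian therefore converges to $G_s$ at every time, uniformly in $N$. Its $n$th coefficient requires only the first $n$ moments, as in the standard series.

\subsection{Work done by an external field}

Let constant forces $F_i$ along $x$ be switched on at time zero. If they are all equal, $W$ depends only on the center of mass and is exactly Gaussian. The nontrivial cases have unequal forces, as when a single particle is pulled through the fluid. By theorem~\ref{thm1}, the standard series for the work distribution converges if
\begin{equation}
 \kappa_2^W(t)>\frac{k_BTt^2}{2m}\sum_iF_i^2,
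 \label{work}
\end{equation}
and diverges under the opposite strict inequality. When $\sum_iF_i=0$, convergence refers to the distribution function. The field may be arbitrarily strong. By lemma~\ref{upper}, $(X/t)^2$ is uniformly integrable as $t\to0$, so the ratio of the two sides of inequality \eqref{work} tends to 2. There is thus always an initial interval of convergence.

\section{Time scale for an equilibrium Lennard-Jones fluid}
\label{timescale}

We return to $k_B=m=1$. Let $\tau_c$ be the first positive time at which $\av{\Delta x_1^2}=Tt^2/2$, with $\tau_c=\infty$ if there is none. It can be bounded by a static quantity. Let $g$ be the normalized spectral measure of the velocity autocorrelation function. Its second moment is the square of the Einstein frequency, $\Omega^2=\av{(\partial U/\partial x_1)^2}/T$~\cite{HM}, and
\[
 \frac{\kappa_2(t)}{Tt^2}=\int\Big[\frac{\sin(\nu t/2)}{\nu t/2}\Big]^2\dd g(\nu).
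\]
On $[0,\pi^2]$, the function $\sin^2\!\sqrt x/x=\prod_{k\geq1}(1-x/k^2\pi^2)^2$ is a product of nonnegative decreasing affine functions. It is therefore convex, and it stays convex when continued by zero. For $\Omega t\leq2\pi$, Jensen's inequality gives
\[
 \frac{\kappa_2(t)}{Tt^2}\geq\Big[\frac{\sin(\Omega t/2)}{\Omega t/2}\Big]^2.
\]
The right-hand side exceeds $\frac12$ for $\Omega t\leq2.78$, so that
\begin{equation}
 \tau_c>2.78/\Omega.
\end{equation}
An Einstein frequency of about $8\ \mathrm{ps}^{-1}$, typical of liquid argon, thus guarantees convergence up to about $0.35$~ps. In the other direction, whenever the mean square displacement grows more slowly than $t^2$, as for diffusive or caged motion, one has $R>2$ at all sufficiently late times.

The times estimated in references \cite{VZAC1,VZAC2} measure when the first corrections become large. As section~\ref{example} shows, that is a different question. The first few terms can remain a good approximation after the series has ceased to converge.

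\section{Conclusions}
\label{conclusions}

For Lennard-Jones systems that start in equilibrium, the expansion of displacement and work distributions around a Gaussian changes from convergent to divergent when the variance falls below half of its free-particle value. The reason is that interactions reduce the variance but leave the leading Gaussian exponent of the far tail unchanged. For the Van Hove function the convergence and the truncation errors are uniform in the size of the system, and a wider reference Gaussian gives convergence at all times.

Some questions remain. We have not decided the borderline case $R=2$. Divergence in the thermodynamic limit was proved only for potentials of finite range, and the results on work concern finite $N$. Finally, the theorems take $\kappa_2(t)$ as their input. That it eventually drops below $Tt^2/2$ in a fluid is familiar from experiment and simulation, but is not proved here.

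\end{document}
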